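\documentclass[12pt,prd]{revtex4}
\usepackage{amsmath,bm}
\begin{document}
\title{Mass spectra of doubly heavy baryons at order $m\alpha_s^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The masses of baryons with two heavy quarks are derived from QCD through
order $m\alpha_s^5$ (N$^3$LO), in the limit where the diquark is a
Coulombic system. The light quark enters through its exact energy in a
heavy-light meson. The mass formula covers all radial, orbital and spin
states of the diquark, for equal or unequal quark masses. Two missing
parts of the quark-quark interaction are obtained. The three-loop static
potential is extracted from the known octet potential by a colour
decomposition. The two-loop $1/m$ potential is calculated from the gluon
modes in the field of a source of large isospin. The widths of excited
$cb$ diquarks and the accuracy of the expansion at physical quark masses
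are discussed.
\end{abstract}
\maketitle

\section{Introduction}

A baryon with two heavy quarks joins two problems of QCD. The heavy pair
forms a small colour antitriplet, similar to a quarkonium, and the light
quark sees this diquark almost as it sees the antiquark of a $B$ or $D$
meson \cite{sw}. The whole ground-state triplet of doubly charmed baryons
has now been observed \cite{lhcb}.

Ebert, Faustov, Galkin and Martynenko \cite{efgm} calculated the spectrum
in this picture with a relativistic light quark. Their diquark masses
include relativistic corrections of order $v^2$ and rest on the rule
$V_{QQ}=V_{Q\bar Q}/2$. They left out the excited $cb$ diquarks, which can
emit soft gluons \cite{gklo}. Later results come from three-body quark
models \cite{qm}, lattice QCD \cite{lat} and the Born--Oppenheimer
effective theory \cite{bo}.

For sufficiently heavy quarks no model is needed, because potential
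nonrelativistic QCD (pNRQCD) gives the diquark energy as a series in
$\alpha_s$ \cite{bvr,fm}. The published quark-quark potentials are the
two-loop static potential \cite{bgv,aw} and the one-loop relativistic
corrections \cite{ms}. They fix this series through order $m\alpha_s^4$.
Recent bound-state calculations with the static potentials are given in
Refs.~\cite{aw,akvw}. The quarkonium spectrum is known one order further
\cite{kpss,ps,ks,pps}. A change of the overall colour factor does not
carry that result over to the diquark, since other colour structures
contribute.

Here we obtain the complete order $m\alpha_s^5$ for the diquark, which to
our knowledge has not been done before. The quarkonium spectrum and the
three-loop octet potential \cite{oct,lsss} are taken from the literature,
and we calculate every term by which the diquark differs.

Section~\ref{sec:h} introduces the effective Hamiltonian. In
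Sec.~\ref{sec:c} we find its colour structure and compare the diquark
with a colour-singlet reference system. The static and $1/m$ potentials
are derived in Sec.~\ref{sec:v}. The mass formula and its consequences
are given in Sec.~\ref{sec:r}, and Sec.~\ref{sec:e} is a summary.

\section{Effective Hamiltonian}
\label{sec:h}

Let the heavy quarks have pole masses $m_1,m_2\sim m$, reduced mass $m_r$
and colour generators $T_1^a,T_2^a$. We use the $\overline{\rm MS}$
scheme with $n_f$ massless flavours and write
\[
\alpha=\alpha_s(\mu),\quad a=\frac{\alpha}{4\pi},\quad t=T_1^aT_2^a,\quad
\ell=\ln(\mu re^{\gamma_E}),\quad \beta_0=11-\frac23n_f .
\]
We assume $\Lambda_{\rm QCD}\ll m\alpha^2$. The multipole expansion then
gives \cite{bvr,fm,anw}
\begin{equation}\label{mass}
M=m_1+m_2+E_d+\bar\Lambda+
O\!\left(\frac{\Lambda_{\rm QCD}^2}{m},
\frac{\Lambda_{\rm QCD}^3}{m^2\alpha^2}\right).
\end{equation}
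Here $E_d$ is the diquark binding energy, and $\bar\Lambda$ is the energy
of the light degrees of freedom in the corresponding state of a static
$\bar Qq$ meson. The hyperfine interaction with the light quark \cite{sw}
is one of the power corrections.

The energy $E_d$ follows from the Hamiltonian
\begin{equation}\label{ham}
\frac{{\bf p}^2}{2m_r}-\frac{{\bf p}^4}{8m_1^3}-\frac{{\bf p}^4}{8m_2^3}
+V^{(0)}+\frac{V^{(1)}}{m_r}+V^{(2)}
\end{equation}
and from the emission and absorption of one ultrasoft gluon. At order
$m\alpha^5$ one needs $V^{(0)}$ to three loops, $V^{(1)}$ to two loops and
the $1/m^2$ potential $V^{(2)}$ to one loop \cite{kpss,pps}.

We define the potentials by Wilson lines \cite{bpsv,pps,pps2}. Then
$V^{(0)}$ is the soft part of the energy $E^{(0)}(r)$ of two static
sources, and $V^{(1)}$ is the soft part of
\begin{equation}\label{e1}
E^{(1)}(r)=\frac12\sum_{\lambda\ne0}
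|\langle\lambda|{\bf D}_2|0\rangle|^2 .
\end{equation}
The sum runs over eigenstates of the static Hamiltonian, and ${\bf D}_2$
is the covariant derivative with respect to the position of source 2.

Let $h={\bf p}^2/2m_r+t\alpha/r$ be the Coulomb Hamiltonian, with
eigenvalues $E_n$. A chromoelectric dipole transition leads to a colour
channel with Hamiltonian $h+\Delta$, where $\Delta=\sigma\alpha/r$. Call
its colour weight $D$. In $3-2\epsilon$ space dimensions the ultrasoft
shift is \cite{kp,kpss}
\begin{equation}\label{us}
\sum D\,\langle r^iF_\epsilon(h+\Delta-E_n)r^i\rangle,\qquad
F_\epsilon(x)=\frac{\alpha x^3}{3\pi\epsilon}+F(x),
\end{equation}
where the sum is over channels and
\[
F(x)=\frac{\alpha x^3}{3\pi}\left(2\ln\frac{\mu}{2x-i0}+\frac53\right).
\]

To separate the soft and ultrasoft parts of $E^{(0)}$ and $E^{(1)}$, we
expand Eq.~(\ref{us}) in $h-E_n$. The function $F_\epsilon(x)$ is the
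regularized integral $-(2\alpha/3\pi)\int dk\,k^3/(k+x)$. With
$f^i=r^i/(k+\Delta)$, the first-order term contains
$\langle f^i(h-E_n)f^i\rangle=\langle(\nabla_jf^i)^2\rangle/2m_r$, and
\[
(\nabla_jf^i)^2=\frac3{(k+\Delta)^2}+\frac{2\Delta}{(k+\Delta)^3}
+\frac{\Delta^2}{(k+\Delta)^4}.
\]
The finite function $F$ therefore contributes to $E^{(0)}$ and $E^{(1)}$
the terms $U^{(0)}=\sum Dr^2F(\Delta)$ and
\begin{equation}\label{u1}
U^{(1)}=\sum\frac D2\left(3F'-\Delta F''+\frac{\Delta^2}6F'''\right)
=\frac\alpha\pi\sum D\Delta^2
\left(\frac43\ln\frac\mu{2\Delta-i0}+\frac76\right).
\end{equation}

The residue of the pole in Eq.~(\ref{us}) is a cubic polynomial in
$\Delta$. Its cubic and quadratic terms are of zeroth and first order in
$h-E_n$. They are thus exactly the ultrasoft pole terms of $E^{(0)}$ and
$E^{(1)}/m_r$. We move them into the bare potentials, which become finite:
\begin{equation}\label{ren}
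V^{(0)}=E^{(0)}-U^{(0)},\qquad V^{(1)}=E^{(1)}-U^{(1)}.
\end{equation}
Two pole terms remain. The one linear in $\Delta$ is proportional to
$\sum D\sigma$. The other is
\begin{equation}\label{pole}
\frac{\alpha}{3\pi\epsilon}\,
\frac{\langle\nabla^2(t\alpha/r)\rangle}{2m_r^2}\sum D .
\end{equation}

\section{Colour structure of the diquark interaction}
\label{sec:c}

For sources in any representations, the logarithm of a correlator of
Wilson lines contains only connected colour graphs \cite{exp}. This
applies to $V^{(0)}$. It also applies to $V^{(1)}$, which is given by a
connected correlator of two chromoelectric fields inserted in a line
\cite{bpsv}. Commuting two generators keeps a graph connected, so we may
symmetrize the generators on each line. Put $S^{ab}=\{T^a,T^b\}/2$.

A connected graph of order $\alpha^p$ with $k$ legs on the lines has
$p-k+1$ loops. Through $\alpha^4$ there are four cases.

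(a) Graphs with two legs are proportional to $t$.

(b) Graphs with three legs are proportional to $f^{abc}$, since Furry's
theorem removes $d^{abc}$. They vanish on symmetrization.

(c) A tree with four legs survives only if each vertex has one leg on each
line. It then equals
\begin{equation}
H=f^{abe}f^{cde}S_1^{ac}S_2^{bd}.
\end{equation}
One-loop graphs give multiples of $H$ and the symmetrized traces
$d_A^{abcd}$ and $d_F^{abcd}$. With three legs on one line, these traces
give a multiple of $t$ that is the same for quarks and antiquarks. With
two legs on each line they give $W_X=d_X^{abcd}S_1^{ab}S_2^{cd}$, where
$X=A,F$.

(d) A tree with five legs contracts two copies of $f^{abe}T_1^aT_2^b$ with
a structure constant. It vanishes on symmetrization.

Apart from multiples of $t$, the potential $V^{(1)}$ thus contains only
$H$ at two loops. The potential $V^{(0)}$ contains only $H$, $W_A$ and
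$W_F$ through three loops.

For $SU(3)$ one has $S^{ab}=\delta^{ab}/6\pm d^{abc}T^c/2$ for a quark or
an antiquark, and
$d_A^{abcd}=18d_F^{abcd}=\frac34(\delta^{ab}\delta^{cd}
+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})$. Hence
\begin{equation}\label{su3}
H=\frac23\pm\frac58t,\qquad W_A=18W_F=\frac53\pm\frac58t,
\end{equation}
with the upper sign for $QQ$ and the lower one for $Q\bar Q$. The ratio
$W_A/t=-15/8$ is the same in the antitriplet ($t=-2/3$) and in the singlet
($t=-4/3$). So in these two potentials only $H$ violates the rule
$V_{QQ}=V_{Q\bar Q}/2$.

Let ${\cal E}(C_F)$ be the N$^3$LO binding energy of a colour-singlet
pair, with annihilation omitted. It is given for all quantum numbers, with
explicit colour factors, in Ref.~\cite{ks} for equal masses and in
Ref.~\cite{pps} for unequal masses. We regard it as a function of the
heavy quark Casimir $C_F$. The factor $C_A=3$, the $\beta$ function and
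the coefficients $a_1,a_2,a_3$ of the singlet static potential keep their
QCD values. This function is the result of Eqs.~(\ref{ham}) and
(\ref{us}) for $t=-C_F$, $H=C_FC_A^2/8$, $D=C_F$ and $\sigma=C_A/2$.

Our reference system is ${\cal E}(2/3)$, which has the same Coulomb wave
functions as the diquark. The two systems are compared in
Table~\ref{tab:c}, and $\delta$ will denote the diquark value minus the
reference value. To obtain the last column, note that the colour dipole
about the centre of mass is ${\bf r}[(T_1-T_2)-\xi(T_1+T_2)]/2$, with
$\xi=(m_1-m_2)/(m_1+m_2)$. The first term leads to the sextet, and the
second preserves the antitriplet.

\begin{table}[h]
\caption{\label{tab:c}Colour factors of the diquark and of the reference
system.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
System&$t$&$C_F$&$H$&$(D,\sigma)$\\ \hline
Diquark&$-2/3$&$4/3$&$1/4$&$(1,1)$ and $(\xi^2/3,0)$\\
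Reference&$-2/3$&$2/3$&$3/4$&$(2/3,3/2)$
\end{tabular}
\end{ruledtabular}
\end{table}

At one loop, the box and crossed box have colour factors $t^2$ and
$t^2+C_At/2$. These graphs, the three-gluon graphs and the vacuum
polarization are the same in both systems. The factor $C_F$ occurs
separately only in the Abelian part of the quark vertex. That part adds
to the Fermi, spin-orbit and Darwin coefficients \cite{man} the terms
\[
c_F:\ \frac{C_F\alpha}{2\pi},\qquad c_S:\ \frac{C_F\alpha}{\pi},\qquad
c_D:\ \frac{8C_F\alpha}{3\pi}
\left(\ln\frac{m_i}\mu-\frac1{2\epsilon}\right).
\]
We insert them in the Breit--Fermi potential, with $\delta C_F=2/3$. The
finite part is
\begin{eqnarray}\label{v2}
\delta V^{(2)}&=&\frac{32\alpha^2}{27}\delta^3({\bf r})
\left[\frac{{\bf S}_1\cdot{\bf S}_2}{m_1m_2}
+\sum_i\frac{\ln(m_i/\mu)}{2m_i^2}\right]\nonumber\\
&&+\frac{\alpha^2}{9\pi r^3}\left[\frac2{m_r}\,{\bf l}\cdot
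\left(\frac{{\bf S}_1}{m_1}+\frac{{\bf S}_2}{m_2}\right)
+\frac{S_{12}}{m_1m_2}\right].
\end{eqnarray}
Here ${\bf l}$ is the orbital momentum, ${\bf S}_i$ are the quark spins,
and $S_{12}=12({\bf S}_1\cdot\hat{\bf r})({\bf S}_2\cdot\hat{\bf r})
-4{\bf S}_1\cdot{\bf S}_2$.

The remaining poles cancel in the difference of the two systems. Both have
$\sum D\sigma=1$, so the term linear in $\Delta$ drops out. Further,
\[
\frac{\delta\sum D}{2m_r^2}=\frac{1+\xi^2}{6m_r^2}
=\frac{\delta C_F}2\left(\frac1{m_1^2}+\frac1{m_2^2}\right),
\]
so Eq.~(\ref{pole}) cancels the pole of the Darwin terms
$c_D\nabla^2(t\alpha/r)/8m_i^2$. Both cancellations hold before
$\epsilon\to0$ and leave no finite remainder.

\section{Potential of two heavy quarks}
\label{sec:v}

\subsection{Static limit}

In a colour channel $R$ the static potential in momentum space is
$(4\pi t\alpha/{\bf q}^2)[1+\sum_ka^k(a_k+\delta a_k^R)]$, with
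$\mu=|{\bf q}|$ and the infrared pole minimally subtracted. By
Sec.~\ref{sec:c}, the part of the $k$-loop term that is not a universal
multiple of $t$ has the form
\[
\frac{4\pi\alpha}{{\bf q}^2}\,a^k(\kappa_kH+w_AW_A+w_FW_F),
\]
where $w_A$ and $w_F$ occur only for $k=3$. Equation~(\ref{su3}) gives
$\delta a_k^{\bar3}=3\kappa_k/4$.

To find $\kappa_k$ we evaluate this operator on the singlet and octet wave
functions, which are proportional to the matrices $1$ and $T^e$. We need
the identities
\begin{eqnarray*}
T^eS^{ab}T^e&=&(C_F-C_A)S^{ab}+f^{eac}f^{ebd}S^{cd},\\
{\rm Tr}\,S^{ab}S^{cd}&=&d_F^{abcd}
+\tfrac1{24}(f^{ace}f^{bde}+f^{ade}f^{bce}).
\end{eqnarray*}
Let $d_{XY}=d_X^{abcd}d_Y^{abcd}/N_A$, where $N_A$ is the number of
gluons. The singlet values are $H=C_FC_A^2/8$ and $W_X=2C_Fd_{XF}$. The
octet values are
\[
H=\frac{C_A^2}8\left(C_F-\frac56C_A\right)+2d_{AF},\qquad
W_X=2\left(C_F-\frac23C_A\right)d_{XF}+\frac{d_{XA}}6 .
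\]
It follows that
\begin{equation}\label{oct}
\left(C_F-\frac{C_A}2\right)\delta a_k^{8}
=\frac{\kappa_k}{24}(C_A^3-48d_{AF})
+\sum_X\frac{w_X}6(2C_Ad_{XF}-d_{XA}).
\end{equation}

Equation (A1) of Ref.~\cite{lsss} gives the left side in terms of these
same invariants. Its part without any $d_{XY}$ is therefore
$\kappa_kC_A^3/24$. At two loops this yields
\begin{equation}\label{da2}
\delta a_2^{\bar3}=\tfrac32\pi^2(\pi^2-12),
\end{equation}
the known value \cite{bgv,aw}. At three loops $\delta a_3^{\bar3}$ is 54
times the published coefficient of $C_A^4$, plus $9n_f$ times that of
$C_A^3T_F$. With $l_2=\ln2$, $\zeta_k=\zeta(k)$ and
$\alpha_4={\rm Li}_4(1/2)+l_2^4/24$,
\begin{eqnarray}\label{da3}
\delta a_3^{\bar3}&=&
\pi^2\left[257-3072\alpha_4-1320\zeta_3+l_2(1844-1302\zeta_3)\right]
\nonumber\\
&&+\pi^4(62l_2^2+40l_2-25)+\frac{2897}{120}\pi^6\nonumber\\
&&+n_f\Big\{\pi^2\Big[72\alpha_4-\frac73+\frac{13}2\zeta_3
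+l_2(4+42\zeta_3)\Big]
+\pi^4\Big(\frac53l_2-2l_2^2-\frac16\Big)-\frac{23}{30}\pi^6\Big\}
\nonumber\\
&=&-820.22+67.024\,n_f .
\end{eqnarray}

Equation~(\ref{oct}) expresses six published three-loop coefficients
through four constants, which tests the decomposition. For example, the
coefficient of $C_Ad_{AF}$ must equal $-48$ times that of $C_A^4$ minus
twice that of $d_{AA}$. For the $\pi^6$ terms this reads
$-511/18=-48\cdot2897/6480-2\cdot1871/540$, which holds.

It remains to pass to the subtraction (\ref{ren}). The bare three-loop
pole carries the factor $(\mu^2/{\bf q}^2)^{3\epsilon}$. In units of
$(\alpha^4/3\pi r)\sum D\sigma^3$, its Fourier transform is
$-(1/\epsilon+8\ell)$. The ultrasoft pole contains the cube of the Coulomb
potential in $3-2\epsilon$ dimensions and equals $1/\epsilon+6\ell$ in the
same units. The sum is $-2\ell$. Since $\delta\sum D\sigma^3=-5/4$, we get
\begin{equation}\label{v0}
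\delta V^{(0)}=-\frac{2\alpha}{3r}\left[a^2\delta a_2^{\bar3}
+a^3\left(\delta a_3^{\bar3}+6\beta_0\ell\,\delta a_2^{\bar3}\right)\right]
+\frac{5\alpha^4}{6\pi r}\,\ell .
\end{equation}

\subsection{$1/m$ corrections}

The singlet $1/m$ potential does not separate $H$ from $C_A^2t$, so the
coefficient of $H$ has to be calculated. It depends neither on the group
nor on the representations. We choose $SU(2)$ sources with isospins $I_1$
and $I_2$, coupled to $I_1+I_2$. In the state of highest weight
$S_i={\rm diag}(I_i/2,I_i/2,I_i^2)$, so that
\[
t=I_1I_2,\qquad H=I_1I_2\left(I_1+I_2+\tfrac12\right).
\]
With $z=\alpha I_1$ and $z_2=\alpha I_2$, the coefficient of $\alpha^3H$
is that of $z^2z_2$. We may thus let $\alpha\to0$ at fixed $z$ and work to
first order in $z_2$. In this limit the charged gluons obey linear
equations in the Coulomb potential $U=z/x$ of source 1. Such fluctuations
were studied by Mandula in connection with the stability of the Coulomb
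field \cite{mand}.

A mode of frequency $\omega$ has a scalar potential $\varphi$ and a vector
potential ${\bf W}$. Put $\Omega=\omega-U$ and
${\bf e}=-\nabla\varphi+i\Omega{\bf W}$. The linearized Yang--Mills
equations are
\begin{equation}\label{ym}
\nabla\cdot{\bf e}=i\nabla U\cdot{\bf W},\qquad
\nabla\times\nabla\times{\bf W}+i\Omega{\bf e}=i\varphi\nabla U .
\end{equation}
Source 2 emits a mode of positive frequency with coupling $g\sqrt{I_2}$
and loses one unit of charge. The energy denominator is therefore
$\Omega$, and Eq.~(\ref{e1}) becomes
\begin{equation}\label{modes}
E^{(1)}=2\pi z_2\sum_\lambda
\left|\nabla(\varphi_\lambda/\Omega_\lambda)-i{\bf W}_\lambda\right|^2_{x=r}.
\end{equation}
Each term is invariant under the gauge transformation
$\varphi\to\varphi+i\Omega\theta$, ${\bf W}\to{\bf W}+\nabla\theta$. The
denominators are powers of $\Omega-i0$, as in Eq.~(\ref{us}).

Modes with angular momentum $j=0$ do not propagate. For $j\ge1$ let
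\[
J=j+\tfrac12,\qquad L=j(j+1),\qquad K=J^2-1 .
\]
A magnetic mode has $\varphi=0$ and amplitude $u(x)/x$, where
\begin{equation}\label{rad}
u''+(\Omega^2-L/x^2)u=0,\qquad \int2\Omega u^2dx=1 .
\end{equation}

For an electric mode we choose the gauge $\varphi=b_0Y_{jm}$,
${\bf W}=b_1Y_{jm}\hat{\bf x}$, and set $x^2e_r=\Phi Y_{jm}$.
Equations~(\ref{ym}) give $Lb_0+izb_1=-\Phi'$ and
$izb_0+Lb_1=-i\Omega\Phi$, so that
\[
b_0=-\frac{L\Phi'+z\Omega\Phi}{L^2+z^2},\qquad
b_1=i\,\frac{z\Phi'-L\Omega\Phi}{L^2+z^2}.
\]
The definition of $e_r$ then shows that $\Phi$ obeys the differential
equation in (\ref{rad}). Comparing transverse amplitudes at large $x$
fixes the normalization, $\Phi=u\sqrt{(L^2+z^2)/L}$.

In units $r=1$, Eq.~(\ref{modes}) now reads
\begin{eqnarray}\label{sum}
\frac{E^{(1)}}{z_2}&=&\sum_{j\ge1}J\sum_\lambda\left[u^2
+\frac{(Lu'+z\Omega u)^2}{(L^2+z^2)\Omega^2}
+\frac{L(zu'-L\Omega u)^2}{(L^2+z^2)\Omega^4}\right]\nonumber\\
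&=&\sum_{j\ge1}J\left[2\sum_\lambda w+\frac{L\,B}{L^2+z^2}\right],
\end{eqnarray}
where $\lambda$ now labels the radial modes and $w=u^2$. In the second
line we used $u'^2=w''/2-(L-\Omega^2)w$, which gives
\begin{equation}\label{B}
B=\sum_\lambda\left[\frac{Lw''}{2\Omega^2}+\frac{zw'}\Omega
-\frac{zLw'}{\Omega^3}+\frac{z^2w}{\Omega^2}
+\frac{z^2(w''/2-Lw)}{\Omega^4}\right].
\end{equation}

The radial sums follow from the Green function of Eq.~(\ref{rad}) at
coincident points, which we write as $x\,G(\omega x)$. Let
$\nu^2=J^2-z^2$. For $y>0$ the Coulomb Green function has the standard
representation
\begin{equation}\label{green}
G(iy)=\int_0^\infty\frac{d\tau}{\sinh\tau}\,
e^{-2iz\tau-2y\coth\tau}I_{2\nu}\!\left(\frac{2y}{\sinh\tau}\right),
\qquad G(-iy)=G(iy)^* .
\end{equation}
Rotating the frequency contour to the imaginary axis gives
\begin{eqnarray}
\sum_\lambda w&=&\int\frac{dy}{2\pi}G(iy)
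=-\frac1{2\pi}{\rm Re}\,\psi(\nu+\tfrac12+iz)+{\rm const},\label{m0}\\
\sum_\lambda\frac{w(x)}{\omega_\lambda-v-i0}&=&x\,s(vx),\qquad
s(v)=G(v)+\int\frac{dy}{2\pi}\frac{G(iy)}{iy-v}.\label{s}
\end{eqnarray}
Here $v>0$, $\psi$ is the digamma function, and the constant does not
depend on $z$.

For small $v$, apart from terms of order $v^{2\nu}$,
\[
s(v)=\sum_ks_kv^k,\qquad s_k=\frac{c_k}2+\frac{p_k}\pi,\qquad
p_k=\frac12\,{\rm f.p.}\!\int dy\,\frac{G(iy)}{(iy)^{k+1}}.
\]
The $c_k$ are the Taylor coefficients of the analytic part of $G$, and
f.p.\ denotes the finite part. Equation~(\ref{green}) gives $c_0=1/(2\nu)$
and $p_0=-{\rm Im}\,\psi(\nu+\frac12+iz)/(2\nu)$.

The function $x\,G(\omega x)$ is a product of two solutions of
Eq.~(\ref{rad}). With $\vartheta=\omega\partial_\omega$ it therefore obeys
\[
\vartheta(4\nu^2-\vartheta^2)G
=-4z\omega(2\vartheta+1)G+4\omega^2(\vartheta+1)G .
\]
Integration by parts yields, for $k\ge1$,
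\begin{equation}\label{rec}
k(4\nu^2-k^2)p_k=-4z(2k-1)p_{k-1}+4(k-1)p_{k-2}+2\delta_{k1}.
\end{equation}
The last term is a surface term, due to $G(iy)\to1/(2|y|)$. The $c_k$ obey
the same relation without it. With $\psi_k=\psi^{(k)}(j+1)$, we have to
the accuracy needed
\begin{eqnarray*}
&&c_0=\frac1{2J},\qquad c_1=-\frac z{2JL},\qquad c_2=\frac1{4JK},\\
&&p_0=-\frac{z\psi_1}{2J},\qquad
p_1=\frac1{2L}\left(1+\frac{z^2\psi_1}J+\frac{z^2}L\right),\\
&&p_2=-\frac z{4K}\left(\frac3L+\frac{\psi_1}J\right),\qquad
p_3=\frac1{3L(L-2)}.
\end{eqnarray*}

Higher powers of $1/\Omega$ follow by differentiating Eq.~(\ref{s}) with
respect to $v$ at $v=z$. A monomial $v^k$ in $s$ then contributes
$z^{k-1}[A(k)+(2k+1)z^2]$ to $B$, where
\[
A(k)=\frac{Lk(k+1)}2+\left[\frac{k(k+1)}2-L\right]\frac{k(k-1)(k-2)}6 .
\]
Through order $z^2$,
\begin{equation}\label{Bexp}
B=zs_0+(L+3z^2)s_1+3Lzs_2+(5L+6)z^2s_3 .
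\end{equation}

For $j=1$ the powers $v^3$ and $v^{2\nu}$ merge into a logarithm. This
term already enters at order $z^2$, so we may set $z=0$ in $G$. Then
$G(iy)=I_{3/2}(|y|)K_{3/2}(|y|)$ is a product of modified Bessel
functions, with Mellin transform
\[
\int_0^\infty dy\,y^{-2\eta}G(iy)=
\frac{\Gamma(\eta)\Gamma(\frac12-\eta)\Gamma(2-\eta)}
{4\sqrt\pi\,\Gamma(2+\eta)} .
\]
The Mellin--Barnes form of Eq.~(\ref{s}) has a double pole at $\eta=2$.
Together with ${\rm Im}\,G(v)\simeq v^3/9$, it replaces $p_3v^3$ by
$v^3[7/36-\Lambda(v)/9]$, where $\Lambda(v)=\ln2v+\gamma_E-i\pi$. The
logarithm acts as a derivative with respect to $k$. For $L=2$ one has
$A(3)=16$ and $A'(3)=107/6$. Thus this term contributes to
$\pi E^{(1)}/(z^2z_2)$ the amount
\begin{equation}\label{j1}
\frac34\left[16\left(\frac7{36}-\frac{\Lambda(z)}9\right)
-\frac{107}{54}\right]=\frac{61}{72}-\frac43\Lambda(z).
\end{equation}

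We can now sum over $j$. The terms of order $z^0$ are a scaleless
self-energy and are dropped. At order $z$, Eqs.~(\ref{sum}) and
(\ref{Bexp}) give
\[
E^{(1)}=\frac38zz_2\sum_{j\ge1}\frac1K=\frac{zz_2}2 .
\]
This is the known one-loop potential $tC_A\alpha^2/4r^2$ \cite{bpsv} for
$C_A=2$, which checks the normalization.

At order $z^2$, power counting allows our order of summation to differ
from dimensional regularization only by a local term $U(r)^2$. Both
prescriptions are invariant under a constant shift of $U$ and $\omega$, so
this term is absent. The coefficient of $z^2z_2/\pi$ is
\begin{eqnarray}\label{z2}
&&\sum_{j\ge1}\left[\frac{\psi_1+J\psi_2}2+\frac{2J}{L^2}-\frac J{2L^3}
-\frac{9J}{4LK}-\frac{3\psi_1}{4K}\right]\nonumber\\
&&\qquad+\sum_{j\ge2}\frac{J(5L+6)}{3L^2(L-2)}
+\frac{61}{72}-\frac43\Lambda(z).
\end{eqnarray}
The sums follow from partial fractions and from
$\psi_1=\sum_{k>j}k^{-2}$ and $\psi_2=-2\sum_{k>j}k^{-3}$. The sum over
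$j\ge2$ equals $23/72$, and those over $j\ge1$ are
\begin{eqnarray*}
&&\sum(\psi_1+J\psi_2)=\tfrac12-\zeta_2+\zeta_3,\qquad
\sum\frac J{L^2}=\frac12,\qquad \sum\frac J{L^3}=\zeta_3-1,\\
&&\sum\frac J{LK}=\frac83l_2-\frac{10}9,\qquad
\sum\frac{\psi_1}K=\frac43\zeta_2-8l_2+4 .
\end{eqnarray*}
The terms with $\zeta_3$ and $l_2$ cancel, and expression (\ref{z2})
equals
\begin{equation}\label{tot}
\frac{29}{12}-\frac{\pi^2}4-\frac43\Lambda(z).
\end{equation}

In the same limit the dipole transition has $\alpha D=z_2$ and
$\Delta=-z/r$. The corresponding coefficient in Eq.~(\ref{u1}) is
$7/6+4\ell/3-4\Lambda(z)/3$. On subtracting it from (\ref{tot}), both
$\ln z$ and the imaginary part cancel, which is a second check. The part
of the potential proportional to $H$ is therefore
\begin{equation}\label{vH}
V^{(1)}_H=\frac{\alpha^3H}{\pi r^2}
\left(\frac{5-\pi^2}4-\frac43\ell\right).
\end{equation}
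For the diquark $\delta H=-1/2$, and so
\begin{equation}\label{v1}
\delta V^{(1)}=\frac{\alpha^3}{\pi r^2}
\left(\frac{\pi^2-5}8+\frac23\ell\right).
\end{equation}

\section{Results and discussion}
\label{sec:r}

Consider a diquark level with principal quantum number $n$ and orbital
momentum $l$. Its Coulomb energy is $E_n=-2m_r\alpha^2/(9n^2)$. Let
$Z_k=\sum_{i=1}^k1/i$, and define the Coulomb averages
\begin{eqnarray*}
L_1&=&\frac{\langle\ell/r\rangle}{\langle1/r\rangle}
=\ln\frac{3n\mu}{4m_r\alpha}+Z_{n+l},\\
L_2&=&\frac{\langle\ell/r^2\rangle}{\langle1/r^2\rangle}
=\ln\frac{3n\mu}{4m_r\alpha}+Z_{2l+1}+Z_{2l}-Z_{n+l}.
\end{eqnarray*}

The differences (\ref{v2}), (\ref{v0}) and (\ref{v1}) enter in first
order of perturbation theory, with one exception. The two-loop term of
Eq.~(\ref{v0}) also interferes with the one-loop potential. Since this
term only multiplies the Coulomb coupling by $1+a^2\delta a_2^{\bar3}$,
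the interference follows by making that change in the one-loop energy
$E_n[1+2a(a_1+2\beta_0L_1)]$, where $a_1=31/3-10n_f/9$.

Collecting all terms, we obtain our main result. The baryon mass is given
by Eq.~(\ref{mass}) with
\begin{eqnarray}\label{main}
E_d&=&{\cal E}(\tfrac23)+2E_n\left\{a^2\delta a_2^{\bar3}
+a^3\left[\delta a_3^{\bar3}
+\delta a_2^{\bar3}(a_1-2\beta_0+8\beta_0L_1)\right]\right\}\nonumber\\
&&-\frac{\alpha^3}\pi E_n\left[\frac52L_1
+\frac1{n(2l+1)}\left(\frac{\pi^2-5}2+\frac83L_2\right)\right]
+\langle\delta V^{(2)}\rangle\nonumber\\
&&+{\cal B}(1)-\frac23{\cal B}(\tfrac32)+\frac{\xi^2}3{\cal B}(0),
\end{eqnarray}
where
\[
{\cal B}(\sigma)=\langle r^iF(h+\sigma\alpha/r-E_n)r^i\rangle .
\]
The error is of order $m\alpha^6$, up to logarithms. The factorization
scale cancels between the last two lines. For identical quarks the Pauli
principle allows total spin 1 for even $l$ and spin 0 for odd $l$. For
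unequal masses the two spins can mix, and Eq.~(\ref{main}) is read as a
matrix in spin space.

Only ${\cal B}(0)$ can have an imaginary part, and it is absent for equal
masses. It describes the gluon emission because of which the excited $cb$
diquarks were omitted in Ref.~\cite{efgm}. For the lowest $P$ level
\begin{equation}
\Gamma=-2\,{\rm Im}\,E_d
=\frac{\xi^2}3\left(\frac23\right)^{12}m_r\alpha^5 .
\end{equation}
Such widths are smaller than the fine structure by a power of $\alpha$.
In the Coulombic regime these levels are thus well defined, and the real
part of Eq.~(\ref{main}) gives their positions.

We now evaluate the $1{}^3S_1$ state for $m_1=m_2=m$. Let
$\rho=3\sigma/2-1$ and $L_\alpha=-\ln(2\alpha/3)$, and choose
$\mu=2m\alpha/3$. The Coulomb dipole matrix elements \cite{kp} give
\[
{\cal B}(\sigma)=-\frac{16\alpha^3}{27\pi}E_1(2+\rho)^2(3+\rho)
\left[L_\alpha+l_2+\frac56-{\cal L}(\rho)\right].
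\]
With $\chi=\rho\tan\phi$, the Bethe logarithm is
\[
{\cal L}(\rho)=-\frac{32}{\pi(3+\rho)}\int_0^{\pi/2}d\phi\,
\cos^4\!\phi\;(1+\chi^2)\frac{\pi\chi\,e^{\chi(\pi-4\phi)}}{\sinh\pi\chi}
\ln\sin\phi .
\]
One has ${\cal L}(0)=3/2+2l_2=2.886$, and the quarkonium value in
Ref.~\cite{ps} corresponds to ${\cal L}(1/8)=2.889$. The diquark needs
${\cal L}(1/2)\simeq2.906$. This value follows by integrating the
small-$\phi$ terms exactly and applying the trapezoidal rule with twelve
intervals to the rest.

The Bethe logarithm in ${\cal B}(3/2)$ cancels the one in ${\cal E}(2/3)$.
The diquark energy then follows from Eqs.~(3), (6) and (12) of
Ref.~\cite{ps} for spin 1. In them one sets the explicit $C_F$ to $2/3$
and replaces $a_k$ by $a_k+\delta a_k^{\bar3}$. One also replaces the term
$\frac23C_F^3L_1^E$ by
\begin{equation}
\frac{\pi^2}2+\frac8{81}-\frac{773}{162}\left(l_2+\frac56\right)
-\frac{709}{162}L_\alpha-\frac{350}{27}{\cal L}(\tfrac12).
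\end{equation}
The result is
\begin{equation}\label{gs}
E_d(1{}^3S_1)=-\frac{m\alpha^2}9\left[1+e_1\alpha+e_2\alpha^2
+\left(e_3+\frac{1144}{81\pi}\ln\frac{2\alpha}3\right)\alpha^3\right],
\end{equation}
with the coefficients listed in Table~\ref{tab:e}.

\begin{table}[h]
\caption{\label{tab:e}Coefficients of Eq.~(\ref{gs}) for
$\mu=2m\alpha/3$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n_f$&$e_1$&$e_2$&$e_3$\\ \hline
3&3.979&20.48&108.6\\
4&3.590&17.15&82.6
\end{tabular}
\end{ruledtabular}
\end{table}

The pole mass and $\bar\Lambda$ can be eliminated with measured meson
masses. Up to power corrections, and with bars denoting spin averages,
\begin{equation}\label{rel}
\bar M(\Xi_{bb})=\bar M(B)+\tfrac12M(\Upsilon)
+\left[E_d-\tfrac12{\cal E}(\tfrac43)\right]_{1{}^3S_1}.
\end{equation}
The same relation connects $\Omega_{bb}$ with $B_s$. As an illustration we
take $n_f=3$ and $\alpha_s(2~{\rm GeV})=0.295$, expand both energies in
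this coupling, and express $m_b$ through $M(\Upsilon)$. The four orders of
the bracket are then $46+30+51+50$~MeV, which gives
$\bar M(\Xi_{bb})\approx10.22$~GeV. The quark model value is 10.225~GeV
\cite{efgm}, and the lattice value is about $10.17(4)$~GeV \cite{lat}.

The new order is clearly not negligible, but the terms do not yet decrease
at the $b$ quark mass. The uncertainty of this estimate is at least as
large as the last term. The condition $\Lambda_{\rm QCD}\ll m\alpha^2$ is
at best marginal for the $bb$ ground state, and it fails for diquarks with
a physical charm quark. We therefore do not claim numerical masses more
precise than those of lattice QCD. Equation~(\ref{main}) determines the
coefficients of the expansion for large quark masses, where it can be
tested on the lattice.

\section{Conclusions}
\label{sec:e}

The QCD mass formula for doubly heavy baryons has been extended from order
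$m\alpha_s^4$ to order $m\alpha_s^5$. It holds for every diquark level and
every ratio of the heavy quark masses, and it includes the excited $cb$
states and their widths. No model of confinement or of the light quark
enters.

In the static and $1/m$ potentials a single colour structure accounts for
the failure of the rule $V_{QQ}=V_{Q\bar Q}/2$ at this order. Its
three-loop static coefficient gives Eq.~(\ref{da3}). Its two-loop $1/m$
coefficient is Eq.~(\ref{vH}), which holds in any colour channel and so
applies to octet and sextet pairs as well. Precise predictions at physical
quark masses will also require control of the higher orders and of the
power corrections due to the size of the diquark.

\end{document}
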